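\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ol}{\overline}

\begin{document}

\title{An Elementary Proof of Zhao's Identity for Euler Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We give a short, self-contained proof of the
identity
$$\zeta(\{3\}^n)=8^n\zeta(\{\ol2,1\}^n),$$
conjectured by Borwein, Bradley and Broadhurst and proved by Zhao. We
insert a parameter $x$ into the three-term recurrence for the truncated
generating series of $\zeta(\{\ol2,1\}^n)$. Moving $x$ from $2j-1$ to
$2j+1$ splits off the factor $1+t/(8j^3)$, and what remains tends to $1$
as $x\to\infty$. No integrals, shuffle algebras or special functions are
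needed.

\section{Introduction}
For positive integers $s_1,\dots,s_d$ with $s_1>1$ and signs
$\epsilon_1,\dots,\epsilon_d\in\{\pm1\}$, the series
$$\sum_{k_1>\dots>k_d>0}
 \frac{\epsilon_1^{k_1}\cdots\epsilon_d^{k_d}}{k_1^{s_1}\cdots k_d^{s_d}}$$
is called an \emph{Euler sum}. It is written $\zeta(s_1,\dots,s_d)$, with
a bar over $s_i$ whenever $\epsilon_i=-1$, and $\{S\}^n$ stands for $n$
consecutive copies of a string $S$. The sums without bars are the
multiple zeta values. The subject goes back to Euler and Goldbach, and
many proofs of its first relations,
$\zeta(3)=\zeta(2,1)=8\zeta(\ol2,1)$, are collected in \cite{BB}. Our
purpose is to give a new proof of the following generalization.

\begin{thm}[Zhao]\label{thm:main}
The equality
$$\zeta(\{3\}^n)=8^n\zeta(\{\ol2,1\}^n)$$
holds for all integers $n\ge1$.
\end{thm}

This was found numerically by Borwein, Bradley and Broadhurst
\cite{BBB2}, and appears in \cite[Conjecture 1]{BBB1} as a statement
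about the limit of a recursively defined sequence. Zhao \cite{Zh} proved
it by writing Euler sums as iterated integrals, establishing one word
identity in the shuffle algebra and another in the stuffle algebra, and
combining the two with a distribution relation. The limit of the sequence
then came out as a corollary. Zudilin \cite{Zu} gave a hypergeometric
proof of the non-alternating identity $\zeta(\{3\}^n)=\zeta(\{2,1\}^n)$
from its recurrence. He also examined the alternating recurrence, but
obtained neither a closed form nor the limit from it. The motivic version
of Xu and Zhao \cite{XZ} takes Theorem~\ref{thm:main} as an input. We
know of no earlier proof other than Zhao's.

Here we find the limit directly from the recurrence. The algebra, in
section~\ref{sec:poly}, comes down to three differences of squares. The
analysis, in section~\ref{sec:prod}, is two applications of the fact that
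the mediant of two fractions lies between them. The method is a
deformation of Ap\'ery's acceleration of a continued fraction for
$\zeta(2)$; Remark~\ref{rem:credit} says what is borrowed. Unlike Zhao's
argument, ours does not explain how the identity is related to the double
shuffle relations.

\section{The truncated sums and the polynomials $P_k$}\label{sec:poly}
For $k\ge0$ put
$$u_k=u_k(t)=1+\sum_{n\ge1}t^n
 \sum_{k\ge l_1>m_1>\dots>l_n>m_n\ge1}\
 \prod_{i=1}^n\frac{(-1)^{l_i}}{l_i^2m_i}.$$
For any complex $t$ and any $k$, the absolute values of all the terms add
up to at most
$$\prod_{l\ge2}\Big(1+\frac{|t|}{l^2}\sum_{m=1}^{l-1}\frac1m\Big)<\infty.$$
Hence
\begin{equation}\label{equ:F}
 \lim_{k\to\infty}u_k(t)=F(t):=1+\sum_{n\ge1}\zeta(\{\ol2,1\}^n)\,t^n,
\end{equation}
and this power series converges everywhere.

\begin{defn}
Let $c_k=k^4-(-1)^kkt$. Define polynomials $P_k(x)$, depending on $t$, by
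$P_{-1}=0$, $P_0=1$ and
\begin{equation}\label{equ:P}
 P_{k+1}(x)=(2k+1)x\,P_k(x)+c_kP_{k-1}(x)\qquad(k\ge0).
\end{equation}
\end{defn}

For example, $P_1=x$, $P_2=3x^2+1+t$ and $P_3=15x^3+(21+3t)x$. At $x=1$,
\eqref{equ:P} is a rescaling of the known recurrence for the truncated
sums \cite{BBB1,Zh}, which we now derive.

\begin{lem}\label{lem:u}
We have $P_k(1)=k!^2\,u_k$ for all $k\ge0$.
\end{lem}
\begin{proof}
Both sides equal $1$ for $k=0$ and $k=1$. For $k\ge1$, collecting the
terms of $u_k$ with $l_1=k$ gives
$$k^2(u_k-u_{k-1})=(-1)^kt\sum_{m=1}^{k-1}\frac{u_{m-1}}m .$$
Add to this the same equation for $k+1$. On the right only the term $m=k$
survives, so
\begin{equation}\label{equ:u}
 (k+1)^2u_{k+1}=(2k+1)u_k+\Big(k^2-\frac{(-1)^kt}{k}\Big)u_{k-1}.
\end{equation}
Multiplying by $k!^2$, we see that $k!^2u_k$ satisfies \eqref{equ:P} with
$x=1$.
\end{proof}

The next lemma is the source of the factors $1+t/(8j^3)$.

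\begin{lem}\label{lem:shift}
Fix an integer $j\ge1$ and put
$\alpha_k=j^2+(k-j)^2-(-1)^kt/(4j)$. Then for all $k\ge0$
\begin{equation}\label{equ:shift}
 2j^2\Big(1+\frac t{8j^3}\Big)P_k(2j+1)
 =P_{k+1}(2j-1)+\alpha_{k+1}P_k(2j-1).
\end{equation}
\end{lem}
\begin{proof}
Put $\beta_k=j^2+(k+j)^2+(-1)^kt/(4j)$ and $D=4j^4-t^2/(16j^2)$. Then
\begin{align}
 \beta_k-\alpha_{k+1}&=(k+j)^2-(k+1-j)^2=(2k+1)(2j-1),\label{equ:d1}\\
 \beta_{k+1}-\alpha_k&=(k+1+j)^2-(k-j)^2=(2k+1)(2j+1),\label{equ:d2}\\
 \alpha_k\beta_k&=(k^2+2j^2)^2-\Big(2jk+\frac{(-1)^kt}{4j}\Big)^2
   =c_k+D.\label{equ:d3}
\end{align}
For $k\ge-1$ write $p_k=P_k(2j-1)$ and $q_k=p_{k+1}+\alpha_{k+1}p_k$. Let
$k\ge0$. By \eqref{equ:P} and \eqref{equ:d1} we also have
$q_k=\beta_kp_k+c_kp_{k-1}$. These two expressions and \eqref{equ:d3}
give
\begin{align*}
 \beta_{k+1}q_k-q_{k+1}
 &=\beta_{k+1}(p_{k+1}+\alpha_{k+1}p_k)-(\beta_{k+1}p_{k+1}+c_{k+1}p_k)
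  =Dp_k,\\
 \alpha_kq_k-c_kq_{k-1}
 &=\alpha_k(\beta_kp_k+c_kp_{k-1})-c_k(p_k+\alpha_kp_{k-1})=Dp_k.
\end{align*}
Equating the left sides and using \eqref{equ:d2}, we get
$$q_{k+1}=(2k+1)(2j+1)q_k+c_kq_{k-1}\qquad(k\ge0).$$
This is \eqref{equ:P} with $x=2j+1$. Since $c_0=0$, it determines the
sequence from $q_0$ alone, so $q_k=q_0P_k(2j+1)$. Finally,
$q_0=\beta_0=2j^2\big(1+t/(8j^3)\big)$.
\end{proof}

For example, when $j=1$ and $k=2$, equation \eqref{equ:shift} reads
$$\Big(2+\frac t4\Big)(28+t)=(36+3t)+\Big(5+\frac t4\Big)(4+t).$$

\begin{rem}\label{rem:credit}
The following comments record the origin of the ideas and are not used in
the proof.

(1) The passage from $p_k$ to $p_{k+1}+\alpha_{k+1}p_k$ is the classical
Bauer--Muir transformation, and iterating it is Ap\'ery's method
\cite{Ap}; see Cohen \cite[\S\S2, 3 and 4.2]{Co}. For $t=0$,
Lemma~\ref{lem:shift} is known. It is the step that accelerates the
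continued fraction for $\sum(-1)^{k-1}/k^2$, and the polynomial
$k^2+2jk+2j^2$ appears in this role in \cite{Da}. What we add is that the
step survives the alternating deformation by $t$, and that its
normalizing constant $\beta_0$ evaluates $F(t)$.

(2) The position of $x$ in \eqref{equ:P} and the shift $x\mapsto x+2$
were suggested by the recurrence and the difference equation of Wilson's
polynomials \cite{Wi}, taken with the parameters $0$ and $(1+\tau)/2$,
where $\tau$ runs over the three cube roots of $t$.
\end{rem}

\section{A product formula for Euler sums}\label{sec:prod}
We prove Theorem~\ref{thm:main} in the following form.

\begin{thm}\label{thm:prod}
For $0\le t<1$,
\begin{equation}\label{equ:prod}
 F(t)=\prod_{j=1}^\infty\Big(1+\frac t{8j^3}\Big).
\end{equation}
\end{thm}

The product expands as $1+\sum_{n\ge1}8^{-n}\zeta(\{3\}^n)t^n$. Two power
series that agree on $[0,1)$ have the same coefficients, so
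Theorem~\ref{thm:main} follows.

Fix $t\in[0,1)$. Then $c_k>0$ for $k\ge1$, so $P_k(x)>0$ for $k\ge0$ and
$x>0$. Let $Q_k(x)$ be the polynomial $P_k(x)$ with $t$ replaced by $0$,
and put
$$r_k(x)=P_k(x)/Q_k(x)\qquad(k\ge0,\ x>0).$$
Theorem~\ref{thm:prod} will result from two propositions on the limits
$$L_j=\lim_{k\to\infty}r_k(2j+1)\qquad(j\ge0).$$
Both use the \emph{mediant inequality}: if $B,B'>0$, then
$(A+A')/(B+B')$ lies between $A/B$ and $A'/B'$, being a weighted average
of them.

\begin{prop}\label{prop:step}
The limits $L_j$ exist. Moreover, $L_0=F(t)$ and
$$L_{j-1}=\Big(1+\frac t{8j^3}\Big)L_j\qquad(j\ge1).$$
\end{prop}
\begin{proof}
Lemma~\ref{lem:u} gives $Q_k(1)=k!^2$ and $r_k(1)=u_k$, so $L_0=F(t)$ by
\eqref{equ:F}. Let $j\ge1$ and suppose that $L_{j-1}$ exists. Divide
\eqref{equ:shift} by the same equation for $t=0$. With
$\alpha_k^0=j^2+(k-j)^2>0$, the result is
$$\Big(1+\frac t{8j^3}\Big)r_k(2j+1)
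 =\frac{P_{k+1}(2j-1)+\alpha_{k+1}P_k(2j-1)}
       {Q_{k+1}(2j-1)+\alpha^0_{k+1}Q_k(2j-1)}.$$
By the mediant inequality, the right side lies between
$$r_{k+1}(2j-1)\quad\text{and}\quad
 \frac{\alpha_{k+1}}{\alpha_{k+1}^0}\,r_k(2j-1).$$
Both tend to $L_{j-1}$ as $k\to\infty$, because
$\alpha_k/\alpha_k^0\to1$.
\end{proof}

\begin{prop}\label{prop:one}
We have $L_j\to1$ as $j\to\infty$.
\end{prop}
\begin{proof}
Let $k\ge1$ and $x>0$. Divide \eqref{equ:P} by the same equation for
$t=0$. By the mediant inequality, $r_{k+1}(x)$ lies between
$$r_k(x)\quad\text{and}\quad
 \Big(1-\frac{(-1)^kt}{k^3}\Big)r_{k-1}(x).$$
So if $m_k(x)$ and $M_k(x)$ denote the smaller and the larger of the
positive numbers $r_{k-1}(x)$ and $r_k(x)$, then
$$m_{k+1}(x)\ge\Big(1-\frac t{k^3}\Big)m_k(x),\qquad
  M_{k+1}(x)\le\Big(1+\frac t{k^3}\Big)M_k(x).$$
Iterating from any $K\ge1$ with $x=2j+1$, we obtain
$$m_K(2j+1)\prod_{k\ge K}\Big(1-\frac t{k^3}\Big)\le L_j\le
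  M_K(2j+1)\prod_{k\ge K}\Big(1+\frac t{k^3}\Big).$$
By \eqref{equ:P}, the polynomials $P_k$ and $Q_k$ have the same leading
term, namely $1\cdot3\cdots(2k-1)\,x^k$. Hence, for fixed $K$, both
$m_K(x)$ and $M_K(x)$ tend to $1$ as $x\to\infty$. It follows that
$\liminf L_j$ and $\limsup L_j$ lie between the two infinite products,
and these products tend to $1$ as $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
By Proposition~\ref{prop:step},
$$F(t)=L_J\prod_{j=1}^J\Big(1+\frac t{8j^3}\Big)$$
for every $J\ge1$. Let $J\to\infty$ and apply Proposition~\ref{prop:one}.
This proves Theorem~\ref{thm:prod}, and with it Theorem~\ref{thm:main}.
\end{proof}

We close with the recursive form of the identity
\cite[Conjecture 1]{BBB1}, normalized as in \cite{Zh}.

\begin{cor}
Let $t$ be a complex number, let $a_1=a_2=1$, and let
$$k(k+1)^2a_{k+2}=k(2k+1)a_{k+1}+\big(k^3-(-1)^kt\big)a_k\qquad(k\ge1).$$
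Then $a_k$ converges to $\prod_{j\ge1}\big(1+t/(8j^3)\big)$.
\end{cor}
\begin{proof}
By \eqref{equ:u} we have $a_k=u_{k-1}(t)$, which tends to $F(t)$. By
Theorem~\ref{thm:main}, equation \eqref{equ:prod} holds for all complex
$t$.
\end{proof}

\end{document}
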